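# Subharmonics in the Violation of Quark-Hadron Duality

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the oscillating, duality-violating part of the scalar polarization operator in the 't Hooft model beyond the single-resonance approximation. Thresholds for producing $k$ highly excited mesons generate oscillations in $s$ whose frequency is $k$ times lower than the one set by the Regge spectrum. At relative order $1/N_c$ we find all subharmonics, with their amplitudes and phases. For every odd $k$ the amplitude of the lowest one follows from a system of ordinary differential equations, and it is nonzero for infinitely many $k$. The singularities of the Borel-transformed correlator therefore accumulate at the origin in the $1/N_c$ expansion. In the Breit-Wigner approximation the $k$-th subharmonic is damped $k$ times more slowly than the known oscillation, and eventually exceeds it.

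## 1 Introduction

Predictions based on the operator product expansion (OPE) in the Minkowski domain rely on quark-hadron duality. Their ultimate accuracy is set by an oscillating component of the spectral density which the OPE misses [1]. The usual picture of this component goes back to Blok, Shifman and Zhang [2]. They saturated the scalar correlator of the 't Hooft model [3] by a tower of Breit-Wigner resonances with $\Gamma_n/M_n=\gamma=O(1/N_c)$, and obtained

$$
{\rm Im}\,\Pi\to\frac{N_c}{2}\left[1+2\,e^{-\gamma s/\pi\mu^2}\cos\frac{s}{\pi\mu^2}\right],\qquad \mu^2=\frac{g^2N_c}{\pi}. \tag{1}
$$

This form was later adapted to $\tau$ decays [4]. Its most systematic derivation known to us is that of Boito, Caprini, Golterman, Maltman and Peris [5], who allowed for general corrections to the Regge spectrum and traced the oscillations to singularities in the Borel plane. There too the input is one tower of poles, so the singularities found at finite $N_c$ are the planar ones, slightly displaced. Duality and the OPE in the 't Hooft model were examined further in Refs. [6], mostly at $N_c=\infty$.

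The loops which give the resonances their widths also produce multi-meson thresholds. Here we calculate their effect from the Hamiltonian of the model. Let us measure frequencies in units of the frequency in Eq. (1). For any quark mass $m>0$ we find the following.

1. At relative order $N_c^{1-k}$ there is no oscillation with frequency below $1/k$.
2. At relative order $1/N_c$ the frequencies below unity are $1/2,\,2/3,\,3/4,\dots$, and all their amplitudes are given by Eq. (23). For the current $\bar du$ and $N_f$ flavors the lowest term is
$$
\delta\,{\rm Im}\,\Pi=320\pi^2N_f\,\frac{m^2\mu^6}{s^4}\cos\left(\frac{s}{2\pi\mu^2}+O(\ln s)\right). \tag{2}
$$
3. For every odd $k$ the amplitude at frequency $1/k$ is given by Eq. (28). It does not depend on $m$, and it is nonzero for infinitely many $k$.

These are statements about the leading large-$s$ behavior at fixed order in $1/N_c$. They are derived by endpoint (WKB) asymptotics and stationary phase, without any ansatz for $\Pi$. We do not give rigorous remainder bounds. The Breit-Wigner approximation enters only in Sect. 3.7, where the damping is discussed.

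The semiclassical tools are borrowed. The classical motion of a meson is that of the two-dimensional string of Ref. [7]. The new terms are analogous to diffractive orbits in trace formulas [8]. Summing threshold amplitudes by means of a classical solution is Brown's idea [9].

Section 2 relates the oscillations to the sum rules. Section 3 contains the calculation. In Sect. 4 we comment on four dimensions, and Sect. 5 summarizes the results.

## 2 Oscillations, Sum Rules and Duality

From now on $\mu=1$. We expand the correlator of two scalar currents as

$$
\Pi(s)=\sum_{k\ge1}N_c^{2-k}\,\Pi_k(s). \tag{3}
$$

The coefficients are singular on the cut, so we keep a fixed positive imaginary part in $s$, which amounts to smearing [10]. A term $b(s)e^{i\nu s/\pi}$ with slowly varying $b(s)$ will be said to have frequency $\nu$. The OPE describes the terms with $\nu=0$. A tower of poles gives integer $\nu$. Terms with $0<\nu<1$ will be called subharmonics.

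The frequencies have a direct meaning for the SVZ sum rules [11]. The transform

$$
B(\sigma)=\frac1\pi\int ds\,e^{-\sigma s}\,{\rm Im}\,\Pi(s),\qquad \sigma=1/M^2, \tag{4}
$$

is singular at $\sigma=\pm i\nu/\pi$ whenever the frequency $\nu$ is present. Its expansion around $\sigma=0$ then cannot converge for $|M^2|<\pi/\nu$. For $\nu=1$ this is the boundary $\Lambda^2/2\pi$ of Ref. [2], with $\Lambda^2=2\pi^2$ the level spacing in the scalar channel.

Thus the lowest frequency controls the convergence of the sum rules. It also gives the oscillation which decays most slowly as $s$ moves into the complex plane.

## 3 The 't Hooft model

### 3.1 Generalities

We take $N_f$ flavors of equal mass $m>0$ and the current $\bar du$. The changes needed for the one-flavor current of Ref. [2] will be indicated.

In light-front quantization the operator of mass squared can be written in terms of bosonic meson operators [12, 13],

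$$
{\cal H}=H+N_c^{-1/2}(V+V^\dagger)+O(1/N_c). \tag{5}
$$

The $1/N_c$ term annihilates one-meson states, and no term changes the number of mesons by more than one. The operator $H$ is a sum over mesons. For a meson carrying the fraction $z$ of the total momentum $P^+$,

$$
(H\psi)(x)=\left(\frac{m^2}{x}+\frac{m^2}{z-x}\right)\psi(x)+{\rm P}\!\int_0^z dx'\,\frac{\psi(x)-\psi(x')}{(x-x')^2}. \tag{6}
$$

Its eigenfunctions are $\phi_n(x/z)$, with eigenvalues $E=M_n^2/z$.

The operator $V$ splits any one meson in two, $(a\bar b)\to(a\bar q)(q\bar b)$. If the new pair carries the total fraction $\delta$,

$$
V\psi=\frac{\psi(x_a,\,x_b+\delta)-\psi(x_a+\delta,\,x_b)}{\delta^2}. \tag{7}
$$

This is the vertex of Eqs. (2.16) and (2.24) of Ref. [13].

The scalar current creates a single meson [14], and up to a subtraction

$$
\Pi(s)=\frac{N_c}{\pi}\,\langle J|({\cal H}-s)^{-1}|J\rangle,\qquad J=\frac{J_L-J_R}{2},\quad J_L=\frac mx,\quad J_R=\frac m{1-x}. \tag{8}
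$$

At order $N_c^{2-k}$ an intermediate state holds at most $k$ mesons. The only term which reaches this number consists of $k-1$ splittings followed by $k-1$ fusions:

$$
\frac{N_c}{\pi}\left(\frac{N_f}{N_c}\right)^{k-1}\sum_{n_1,\dots,n_k}\int\frac{d^{k-1}z}{z_1\cdots z_k}\;\frac{\pi^{2k}\,T^2}{E_1+\dots+E_k-s}, \tag{9}
$$

$$
T=\int\prod_{i=1}^k\frac{dx_i}{\pi}\,\phi_{n_i}(x_i/z_i)\;(VG)^{k-1}J,\qquad G=(H-s)^{-1}. \tag{10}
$$

Here $\sum z_i=1$, $E_i=M_{n_i}^2/z_i$, and $x_i$ is the fraction of the quark in the $i$-th meson. For $k=2$, Eq. (9) is the entire $1/N_c$ correction. For $k\ge3$ there are also terms with identical mesons permuted, which we restore in Sect. 3.6.

We write $T=(T_L-T_R)/2$ and $\epsilon_i=(-1)^{n_i}$. Reversing the chain of partons changes the sign of $V$, and $\phi_n(1-x)=(-1)^n\phi_n(x)$. Hence

$$
T_R(1,\dots,k)=(-1)^{k-1}\epsilon_1\cdots\epsilon_k\,T_L(k,\dots,1). \tag{11}
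$$

### 3.2 Highly excited mesons

We use the following known properties of the high levels [15]. The masses obey

$$
\Theta(M_n^2)=\pi n,\qquad \Theta(s)=\frac s\pi-\frac{2(m^2-1)}{\pi}\ln s+\theta_0(m)+o(1), \tag{12}
$$

where the constant $\theta_0$ was calculated in Ref. [15]. Inside the interval, $\phi_n$ is a WKB wave with wave number $M_n^2/\pi$. Near $x=0$ it tends to a scaling function $\phi(M_n^2x)$, and $\phi(\zeta)\to\sqrt2\sin(\zeta/\pi+O(\ln\zeta))$ at large $\zeta$.

The functions $\phi(Ex)$, $E>0$, are the eigenfunctions of the operator $h$ obtained from Eq. (6) at $z=\infty$. With the normalization above, the transform

$$
(UF)(E)=\frac1\pi\int_0^\infty dx\,\phi(Ex)F(x) \tag{13}
$$

is unitary and turns $h$ into multiplication by $E$. Its kernel is real and symmetric, so $U^2=1$.

By scaling, $Ux^p=c(p)E^{-p-1}$, with oscillating integrals understood in the Abel sense. Then $U^2=1$ gives $c(p)c(-1-p)=1$. Since $h$ maps the constant $1$ to $m^2/x$, we also have $c(0)=m^2c(-1)$. With a suitable sign of $\phi$, it follows that

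$$
U\,\frac mx=1,\qquad U\,1=\frac mE,\qquad (U\otimes U)\,\frac1{x+x'}=\frac1{E+E'}. \tag{14}
$$

The first two integrals are familiar [14, 15]. For the third, the Mellin representation writes $1/(x+x')$ as a superposition of the products $x^px'^{\,-1-p}$. Each is mapped to $E^{-1-p}E'^{\,p}$ with coefficient $c(p)c(-1-p)=1$.

When a non-oscillating function is projected on a highly excited meson, as in Eq. (10), only the ends of the interval contribute. The quark end gives the transform (13) at $E=E_i$. The antiquark end gives the corresponding transform times $\epsilon_i$. We call the parton at the contributing end *wee*. Its fraction is of order $1/s$, and physically it is a fast left-mover.

On functions which are smooth in the finite fractions, $H$ is of order unity and can be neglected compared with $s$. The non-oscillating part of $G$ therefore acts, after the transform, as multiplication by $(\sum_{\rm wee}E-s)^{-1}$.

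### 3.3 The lowest possible frequency

Write $({\cal H}-s)^{-1}=i\int_0^\infty d\tau\,e^{i(s-{\cal H})\tau}$. A term of frequency $\nu$ corresponds to a singularity of $\langle J|e^{-i{\cal H}\tau}|J\rangle$ at $\tau=\nu/\pi$. Such singularities come from high energies, where the stationary phase condition selects classical histories.

Let $y_a$ be the coordinate conjugate to $x_a$; it is proportional to the position of the parton along $x^-$. At high energy the kernel in Eq. (6) becomes $\pi|y_a-y_b|$, so each meson is a string [7]. On the scale $y\sim s$ the motion is as follows.

- The leading end of a string gains momentum at the rate $\pi$, and the trailing end loses it at the same rate.
- Partons with finite fractions do not move. A parton whose fraction reaches zero jumps ahead of its partner.
- Vertices carry no momentum over a distance, because at finite momentum transfer their kernels are smooth.

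It follows that the center of momentum $\sum x_ay_a$ advances at the rate $s$.

The first current puts all the momentum at $y=0$, and nothing ever moves to $y<0$. The second current can absorb the state only when all the momentum is again at one point, which must be $y=s\tau$. The point $y=0$ therefore has to be emptied. Each string attached to it removes momentum at the rate $\pi$, and at order $N_c^{2-k}$ there are at most $k$ strings. Thus $\pi k\tau\ge1$, that is,

$$
\nu\ge 1/k. \tag{15}
$$

Equality requires $k$ strings during the whole interval. The splittings must then occur at the first current and the fusions at the second, which uses up all the powers of $1/N_c$. Hence the frequency $1/k$ comes only from the $k$-meson term, with the non-oscillating parts of the resolvents in $T$. For $k=2$ we shall confirm this independently.

### 3.4 The threshold saddle point

With non-oscillating resolvents, $T$ is a polynomial in the signs $\epsilon_i$ with smooth coefficients. We apply the Poisson formula

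$$
\sum_n(-1)^{np}F(M_n^2)=\sum_{l\equiv p\ ({\rm mod}\ 2)}\int\frac{dM^2}{\pi}\,\Theta'(M^2)\,e^{il\Theta(M^2)}F(M^2)
$$

to each meson. Since $\Theta'\to1/\pi$ and $dM_i^2=z_i\,dE_i$, the term of Eq. (9) labeled by $l=(l_1,\dots,l_k)$ is

$$
\frac{N_c}{\pi}\left(\frac{N_f}{N_c}\right)^{k-1}\int d^{k-1}z\,d^kE\;\frac{C_l}{\sum E_i-s}\,\exp\Big[i\sum_i l_i\Theta(z_iE_i)\Big]. \tag{16}
$$

Here $C_l$ is the coefficient of $\prod\epsilon_i^{\,l_i}$ in $T^2$, after reduction by $\epsilon_i^2=1$.

Put $E_i=Ew_i$ with $\sum w_i=1$, so that $d^kE=E^{k-1}dE\,d^{k-1}w$. For positive $l_i$ the oscillating part of the $E$ integral is $2\pi i$ times the residue at $E=s$. The rapidly varying phase is then $(s/\pi)\sum l_iz_iw_i$. It is stationary at

$$
z_i=w_i=\frac{\nu}{l_i},\qquad \frac1\nu=\sum_i\frac1{l_i}, \tag{17}
$$

where it equals $\nu s/\pi$. At this point $M_{n_i}=z_i\sqrt s$, so the mesons are exactly at threshold.

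The fluctuations are governed by the bilinear form $\sum l_i\,\delta z_i\,\delta w_i$, restricted to $\sum\delta z_i=\sum\delta w_i=0$. Its determinant is $l_1\cdots l_k/\nu$. The Gaussian integral is therefore $(2\pi^2/s)^{k-1}\nu/(l_1\cdots l_k)$, with no extra phase. We obtain

$$
\delta\Pi=2iN_c\left(\frac{2\pi^2N_f}{N_c}\right)^{k-1}\frac{\nu\,C_l}{l_1\cdots l_k}\,\exp\Big[i\sum_i l_i\,\Theta\big(\nu^2s/l_i^2\big)\Big], \tag{18}
$$

with $C_l$ evaluated at the point (17).

For $k=1$, Eq. (14) gives $T=(1-\epsilon)/2$, and Eq. (18) gives the oscillating part of ${\rm Im}\,\Pi=(N_c/2)[1-2\cos\Theta(s)+\dots]$. This is the undamped oscillation of Eq. (1), with its correct phase.

### 3.5 Two mesons. The $1/N_c$ correction

The intermediate state is $(u\bar q)(q\bar d)$. We set $z=z_1$ and $w=w_1$, and denote $\psi=GJ_L$. By Sect. 3.2, near $x=0$ one has $U\psi=1/(E-s)$. At finite $x$ the non-oscillating part is $\psi\simeq-m/(sx)$, and near $x=1$ it is also of order $1/s$.

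The integral (10) runs over a rectangle, with

$$
V\psi=\frac{\psi(x_u)-\psi(1-x_{\bar d})}{(x_{\bar q}+x_q)^2}.
$$

Its four corners are evaluated with Eq. (14).

| Wee partons | Leading form of $V\psi$ | Contribution to $T_L$ |
|---|---|---|
| $u,\ q$ | $\psi(x_u)/z^2$ | $m/[z^2E_2(E_1-s)]$ |
| $u,\ \bar d$ | $\psi(x_u)$ | $m\epsilon_2/[E_2(E_1-s)]$ |
| $\bar q,\ q$ | $-\psi'(z)/(x_{\bar q}+x_q)$ | $-m\epsilon_1/[sz^2(E_1+E_2)]$ |
| $\bar q,\ \bar d$ | $O(1/s)$ | $O(s^{-3})$ |

At $E_1=sw$ and $E_2=s(1-w)$ the sum is

$$
T_L=-\frac m{s^2}\left[\frac1{z^2(1-w)^2}+\frac{\epsilon_2}{(1-w)^2}+\frac{\epsilon_1}{z^2}\right]. \tag{19}
$$

Parity provides a check, since it is not manifest on the light front. It exchanges $z\leftrightarrow w$ and requires $T_R(z,w)=-\epsilon_1\epsilon_2T_L(w,z)$. In view of Eq. (11), $T_L$ must then be invariant under $z\leftrightarrow1-w$, $\epsilon_1\leftrightarrow\epsilon_2$. Equation (19) has this symmetry, although its second and third terms arose in quite different ways.

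At threshold, $z=w$, we thus have $T=\frac12(1+\epsilon_1\epsilon_2)T_L$, and

$$
T^2=\frac{m^2}{s^4}\,\frac{(1+\epsilon_1\epsilon_2)(1+r^2+2r\epsilon_1)}{2z^4(1-z)^4},\qquad r=z^2+(1-z)^2. \tag{20}
$$

It remains to show that nothing else contributes at $0<\nu<1$. The full $\psi$ also contains the waves $e^{is(p+x)/\pi}$ and $e^{is(p+1-x)/\pi}$, with $p=0,1,\dots$. At the corners of the rectangle the argument of $\psi$ is $0$, $z$ or $1$. Every term of $T$ therefore carries a factor $e^{is\kappa/\pi}$, with $\kappa=p$, $p+z$ or $p+1-z$. The general phase in Eq. (16) is $s\Phi/\pi$, where

$$
\Phi=\kappa+\kappa'+l_1zw+l_2(1-z)(1-w). \tag{21}
$$

Consider first the boundary of the square $0\le z,w\le1$, which is also where the poles $E_i=s$ lie. The function $\Phi$ is an integer at each corner and is linear along each side. A side is stationary only if $\Phi$ is constant on it, so the boundary gives only integer frequencies. In a layer of width $1/s$ along a side one meson is low-lying and its WKB form fails. Its phase there is of order unity, however, so the conclusion is unchanged.

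At an interior stationary point, $l_1z=l_2(1-z)$. If $l_1=l_2=0$, then $\Phi$ is linear in $z$ and again gives only integers. Otherwise $l_1$ and $l_2$ have the same sign, which is positive because the pole $E=s$ lies in the upper half-plane. Then

$$
\nu=\kappa+\kappa'+\frac{l_1l_2}{l_1+l_2}. \tag{22}
$$

A nonzero $\kappa$ is at least $\min(l_1,l_2)/(l_1+l_2)$, and this makes $\nu\ge1$. Hence $\nu<1$ requires $\kappa=\kappa'=0$, and either $l_1=1$ or $l_2=1$.

Substituting Eq. (20) in Eq. (18), we obtain all the subharmonics of this order. For each fixed $l=1,2,\dots$, the term with $\nu=l/(l+1)$ is

$$
\delta\,{\rm Im}\,\Pi=\frac{4\pi^2N_fm^2}{s^4}\,(2-\delta_{l1})\,\frac{(l+1)^7}{l^4}\,b_l\,\cos\left[\Theta\!\left(\frac{l^2s}{(l+1)^2}\right)+l\,\Theta\!\left(\frac{s}{(l+1)^2}\right)\right]. \tag{23}
$$

Here $b_l=(1+r^2)/2$ for odd $l$ and $b_l=r$ for even $l$, with $r=(l^2+1)/(l+1)^2$. For $l=1$ we have $b_1=5/8$. This gives Eq. (2), with the phase $2\Theta(s/4)$.

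For the one-flavor current the two orderings of the mesons interfere. By Eq. (11) this multiplies $T^2$ by $1+\epsilon_1\epsilon_2$. Equation (23) then holds with $N_f$ replaced by 2.

The factor $m^2$ is due to chirality: the scalar current needs a chirality flip to make two left-movers and two right-movers. For an odd number of mesons no flip is needed.

### 3.6 An odd number of mesons

Let $k=2j+1$ and $l_1=\dots=l_k=1$. Each meson has one wee parton and one with a finite fraction.

By Eq. (14), a wee parton costs a factor $1/s$, with two exceptions. A factor $s$ is regained if $u$ is wee, because $J_L=m/x$. A factor $s$ is also regained for each pair $\bar qq$ created with both members wee, because the vertex then behaves as $1/\delta$. It cannot behave as $1/\delta^2$: each daughter needs a finite parton, so both partons of the parent are finite, and the numerator of Eq. (7) vanishes at $\delta=0$.

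Including the $k-1$ resolvents, $T_L\sim s^{1-2k+p}$, where $p$ is the number of regained factors. There are $k$ wee partons, so $p\le j+1$. Equality is reached by one configuration only, the chain

$$
u,\ R,\ L,\ R,\ L,\ \dots,\ R,\ L,\ \bar d .
$$

Here $u$ is wee and $\bar d$ is finite, while $L$ is a pair with both members wee and $R$ is a pair with both members finite.

At the saddle point every $R$ has fraction $X=2/k$, and every $L$ has total energy ${\cal E}=2s/k$. Equations (7) and (14) give the following rules for building the chain, starting from $UJ_L=1$.

- **(a)** Each resolvent gives $-1/E'$, where $E'$ is the total energy of the $L$ pairs not yet created.
- **(b)** An $R$ pair of fraction $X'$ is emitted by an existing $R$ pair or by $\bar d$. The factor is $+1/X'^2$ if it is placed to the left of the emitter, and $-1/X'^2$ if to the right. The fraction $X'$ includes whatever this pair emits later.
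- **(c)** An $L$ pair is inserted between adjacent finite objects $a$ and $b$, with the factor ${\cal E}^{-1}(\partial/\partial X_b-\partial/\partial X_a)$.

No rule contains $m$. In the even-numbered mesons the wee parton is the antiquark. Counting powers and using Eq. (11), we find

$$
T_L=\frac{a_j}{(X{\cal E})^{3j}}\prod_{i\ {\rm even}}\epsilon_i,\qquad T_R=\frac{a_j}{(X{\cal E})^{3j}}\prod_{i\ {\rm odd}}\epsilon_i, \tag{24}
$$

where the $a_j$ are rational numbers.

For $j=1$ the rules give $a_1=(-1)^2(-\partial_X)X^{-2}\big|_{X=1}=2$. For $j=2$, the sequences in which both $R$ pairs are emitted first give $1/8$. In the other sequences an $L$ pair precedes the second $R$ pair, and ends up to its left or to its right; these give $1$ and $1/4$. Thus $a_2=11/8$.

To obtain all the $a_j$, set $X={\cal E}=1$. Consider the equations for traceless $2\times2$ matrices $A,R$ and a column $\chi$,

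$$
\partial_\eta R=[A,R],\qquad \partial_\eta\chi=A\chi,\qquad \partial_\xi^2A=R. \tag{25}
$$

The boundary conditions are $R\to e^\xi\sigma_+$ and $\chi\to(1,0)^T$ as $\eta\to-\infty$, and $A\to\xi e^\eta\sigma_-$ as $\xi\to-\infty$. Here $\sigma_\pm$ are the raising and lowering matrices. These are classical Yang-Mills equations in the light-cone gauge.

Solve them by iteration in $e^\xi$ and $e^\eta$. The part $\partial_\xi^{-2}R$ of $A$ acts according to rule (b). The part $\xi e^\eta\sigma_-$ acts according to rule (c), since multiplying $e^{X\xi}$ by $\xi$ is differentiation with respect to $X$. The nested $\eta$ integrations give rule (a), up to the sign $(-1)^{2j}=1$. Since $\sigma_\pm^2=0$, only alternating chains survive. Hence

$$
\chi_1=a(t)\equiv\sum_{j\ge0}a_jt^j,\qquad t=e^{\xi+\eta},\qquad a_0=1 .
$$

The system reduces to ordinary differential equations. Define

$$
F=\partial_\xi A,\qquad L=e^\eta\sigma_-,\qquad W=e^\eta A_{12},\qquad f=(F\chi)_1/\chi_1 .
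$$

Shifting the explicit factor $\xi$ in the boundary condition by a constant $c$ is a gauge transformation by $\exp(cL)$. It leaves $\chi_1$, $W$ and $f$ unchanged, so these contain no explicit powers of $\xi$. Counting the matrices $\sigma_\pm$ then shows that they are power series in $t$. Below a prime denotes $t\,d/dt$.

Equations (25) imply

$$
R=e^\xi\,\chi\,(-\chi_2,\chi_1),\qquad \partial_\eta F=[A,F]+L .
$$

The first relation holds because both sides obey the same equation in $\eta$ with the same initial value. The second holds because $\partial_\eta F-[A,F]$ is independent of $\xi$. Three consequences follow.

First, $W''=e^\eta R_{12}=ta^2$.

Second, put $v=\chi_2/\chi_1$, so that $(\ln a)'=A_{11}+A_{12}v$ and $f=F_{11}+F_{12}v$. Differentiate both with respect to $\xi$ and use $R\chi=0$. This gives $(\ln a)''=f+A_{12}\partial_\xi v$ and $f'=F_{12}\partial_\xi v$. Therefore $(\ln a)''=f+Wf'/W'$.

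Third, the upper component of $\partial_\eta(F\chi)=L\chi+AF\chi$ gives

$$
af'=A_{12}\left[(F\chi)_2-v(F\chi)_1\right]=\frac{A_{12}\,{\rm tr}\,FR}{e^\xi a}.
$$

Also $\partial_\eta\,{\rm tr}\,FR={\rm tr}\,LR=W''$, so that ${\rm tr}\,FR=W'$.

Collecting these relations, we have

$$
W''=t\,a^2,\qquad f'=\frac{WW'}{W''},\qquad (\ln a)''=f+\frac{W^2}{W''}, \tag{26}
$$

with $a(0)=1$ and $W(0)=f(0)=0$. Each coefficient $a_j$ is determined by the preceding ones:

$$
a(t)=1+2t+\frac{11}{8}\,t^2+\frac7{12}\,t^3+\dots \tag{27}
$$

The values of $a_1$ and $a_2$ agree with those found directly from the rules.

*The series (27) does not terminate.* If it did, $W$ would be a polynomial with leading term $ct^D$, where $D\ge1$ and $c\ne0$. By Eq. (26),

$$
(\ln a)'''=\frac{WW'}{W''}+\left(\frac{W^2}{W''}\right)' .
$$

As $t\to\infty$ the left side would tend to zero, while the right side would grow as $2ct^D/D$. This is a contradiction, so infinitely many $a_j$ are nonzero.

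From Eq. (24), the coefficient of $\epsilon_1\cdots\epsilon_k$ in $T^2$ is $-a_j^2/[2(X{\cal E})^{6j}]$, with $X{\cal E}=4s/k^2$.

We now restore the permutations of identical mesons. They share the same saddle point. A permutation contributes to this coefficient only if it preserves the sets of odd and even positions. It then contributes exactly as the identity does, multiplied by its number of allowed flavor assignments. So $N_f^{k-1}$ is replaced by an integer $P_k\ge N_f^{k-1}$, and no cancellation is possible. For example, $P_3=N_f^2+1$ for the current $\bar du$, and $P_k=j!\,(j+1)!$ for the one-flavor current.

Equation (18) now yields the lowest oscillation at relative order $N_c^{1-k}$:

$$
\delta\,{\rm Im}\,\Pi=-\frac{N_c}{k}\,P_k\,a_j^2\left(\frac{\pi^2k^6}{32N_c\,s^3}\right)^{k-1}\cos\left[k\,\Theta\!\left(\frac s{k^2}\right)\right],\qquad k=2j+1. \tag{28}
$$

### 3.7 The sum rules and the asymptotics of the polarization operator

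By Sect. 2, the coefficient of $N_c^{2-k}$ in $B(\sigma)$ is singular at $\sigma=\pm i/(\pi k)$. This holds for $k=1,2,3,5,7$ and for infinitely many further odd $k$. The first $1/N_c$ correction already doubles the value of $|M^2|$ below which the $1/M^2$ expansion must diverge. There is no domain of convergence common to all orders in $1/N_c$.

The widths appear in $\Pi_k$ as terms growing with $s$, and they must be resummed when $s\sim N_c$. We do this in the Breit-Wigner approximation, as in Ref. [2]. We assume the linear law $\Gamma_n=\gamma M_n$ found there and expected from the flux tube picture [16]; the value of $\gamma$ is not needed. We also neglect rescattering among the $k$ mesons, which may modulate the amplitudes.

The replacement $M_n^2\to M_n^2(1-i\gamma)$ moves the pole in Eq. (16) to $E=s/(1-i\gamma)$. A term of frequency $\nu$ then acquires the factor

$$
\exp(-\nu\gamma s/\pi). \tag{29}
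$$

For $\nu=1$ this reproduces Eq. (1). The ratio of the amplitude of the term (2) to that of the oscillation in Eq. (1) is

$$
320\pi^2\,\frac{N_f}{N_c}\,\frac{m^2}{s^4}\;e^{\gamma s/2\pi}.
$$

At large $N_c$ it exceeds unity for $s\gtrsim(10\pi/\gamma)\ln N_c$. In this approximation, therefore, Eq. (1) describes the leading duality violation only up to $s\sim N_c\ln N_c$. At still higher energies the terms (28) overtake one another in turn, with exponents $\gamma s/(\pi k)$.

It is tempting to maximize over $k$. Terms of size $\exp(-{\rm const}\cdot k-\gamma s/\pi k)$ would give an envelope $\exp(-{\rm const}\sqrt s\,)$. This requires uniformity in $k$, which we have not established, and we offer it only as a conjecture.

## 4 Four-Dimensional QCD

In four dimensions we have only a qualitative remark. The fractional frequencies follow from kinematics. At threshold each of $k$ equal mesons has mass squared $s/k^2$. On a linear trajectory their excitation numbers add up to $1/k$ of the excitation number of a single meson with mass squared $s$. With widths proportional to masses, the damping exponent is reduced by the same factor.

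Neither step refers to the number of dimensions, so similar terms may be expected in QCD. Their amplitudes depend on transverse dynamics, and we have not calculated them. In two dimensions the subharmonics take over only after all oscillations have become very small. Our results thus bear on the asymptotic form of duality violation and on the large orders of the OPE. They do not show that a fit with a single damped oscillation is inaccurate at the $\tau$ mass.

## 5 Conclusions

A tower of resonances does not exhaust the duality-violating component of the spectral density. In the 't Hooft model, multi-meson thresholds add oscillations at lower frequencies. We have found all of them at relative order $1/N_c$, Eq. (23), and the lowest possible one at every even relative order, Eq. (28). Their frequencies accumulate at zero, and the corresponding singularities of the Borel transform accumulate at the origin.

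Once widths are included in the approximation of Ref. [2], each term has the familiar form of a damped oscillation, but no single damping exponent governs the asymptotics.

Three questions remain open: the amplitudes for even $k\ge4$, the strictly massless theory, and the sum over $k$ at fixed $N_c$. The last would determine the true high-energy behavior of duality violation in the model.
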